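# Nested Weighted Automata under Probabilistic Semantics: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Henzinger and Otop showed that deterministic, almost-surely accepting nested weighted automata with a limit value function can be evaluated over Markov chains in polynomial time. We give a short and elementary proof of this theorem, for all three limit value functions, all slave value functions and all probabilistic questions. The hard case is the limit average. There a single covariance estimate replaces the truncation of slave automata, their joint simulation, and the passage to the limit.

## 1. Introduction

*From worst-case to typical performance.* A quantitative specification assigns a number, such as a delay or a cost, to each execution of a system. When the system runs in a random environment, this number is a random variable, and the verification task is to find its mean and its distribution.

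*Nested weighted automata.* In a nested weighted automaton (NWA) [CHO17], a master automaton reads an infinite word and launches a slave automaton at each position. Each slave reads finitely many letters and returns a number. A value function then combines these numbers. Any number of slaves may be active at once, and they read the same letters, so their values are dependent as well as unbounded.

**Example 1.1.** Let $\mathtt r$ denote a request and $\mathtt g$ a grant. At each request, launch a slave that counts the letters before the next grant. On a block $\mathtt r^k\mathtt g$ the slaves return $k,k-1,\dots,1$. The limit average of the returned values is the average response time [CHO17].

*Probabilistic questions.* Chatterjee, Henzinger and Otop [CHO16, CHO19] studied NWA on words generated by a finite Markov chain. Their main algorithmic result is stated in two theorems of [CHO19, Section 7]. It says that for deterministic, almost-surely accepting NWA with master value function LimInf, LimSup or LimAvg, the expected value and the distribution are computable in polynomial time.

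*Our contributions.* We reprove this result in full (Theorem 5.4). We also allow weights in binary, where [CHO19] assumes unary. The separate results of [CHO19] on Inf and Sup, on non-determinism and on monitor counters are not our subject.

*Technical contributions.* The algorithms are those of [CHO19]. In particular, for LimAvg each slave is replaced by its expected value. The original justification of this replacement has five stages:

1. Slaves are stopped after $N$ steps.
2. A non-nested automaton is built that simulates $N$ slaves at once.
3. Its product with the Markov chain is reweighted and projected, and the frequency equations are compared to show that the expected value is preserved.
4. Two more families of automata are used to bound the error as $N\to\infty$.
5. A zero-one law leads from the expected value to the distribution.

We need none of these stages. Call the difference between the value of a slave and its expected value at launch its *error*. Once a slave has terminated its error is known, while the error of a later slave still has mean zero. Hence two errors at distance $k$ are correlated only through the unlikely event that the first slave runs for more than $k$ steps. The sum of $n$ errors therefore has variance $O(n)$, and the average error tends to zero almost surely (Lemma 5.2).

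*Related works.* The only earlier proof known to us is that of [CHO16, CHO19]. From it we keep the reduction to Sum, the decomposition into bottom components and the argument for LimInf. The step from a variance bound to almost-sure convergence along the squares is Rajchman's [Raj32], and strong laws for weakly correlated variables are classical [Mór85, Lyo88]. We prove what we need of them, and quote only textbook facts on finite Markov chains and standard algorithms. Later works consider non-deterministic weighted automata on random words [MO18], long-run averages of counters in probabilistic systems [CHO20], and tools for the emptiness and universality of nested automata [HMSY26].

## 2. Preliminaries

**Value functions.** For non-empty finite sequences of integers we use
$$\mathsf{FinVal}=\{\mathrm{Min},\ \mathrm{Max},\ \mathrm{Sum},\ \mathrm{Sum}^+,\ \mathrm{Sum}^B\}.$$
Here $\mathrm{Sum}^+$ adds the absolute values. The function $\mathrm{Sum}^B$ equals Sum if all partial sums stay in $[-B,B]$, and otherwise equals whichever of $-B$ and $B$ is crossed first. For infinite sequences $a_1a_2\dots$, the functions LimInf, LimSup and LimAvg return $\liminf_n a_n$, $\limsup_n a_n$ and $\limsup_n\frac1n\sum_{i\le n}a_i$, respectively.

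**Nested weighted automata.** All automata are deterministic, with possibly partial transition functions. A *slave* is an automaton over finite words with an integer weight on each transition, and with no transitions out of accepting states. An *$(f;g)$-automaton* $\mathbb A$ consists of finitely many slaves and a Büchi automaton, the *master*, each transition of which is labeled by a slave.

**Semantics.** On a word $w=w[1]w[2]\dots$, the $i$-th transition of the master invokes its slave on $w[i]w[i+1]\dots$. The slave runs until it reaches an accepting state, and returns $g$ applied to the weights it has seen. If its initial state is accepting, it returns nothing and position $i$ is *silent*.

The word is *accepted* if the master accepts it, every invoked slave reaches an accepting state, and infinitely many positions are non-silent. Its value $\mathcal L_{\mathbb A}(w)$ is then $f$ applied to the returned values, in order of invocation. All other words have value $\infty$.

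## 3. Problems

**Markov chains.** A Markov chain $\mathcal M$ has finitely many states, an initial distribution, a transition matrix $P$, and a letter $\ell(s)$ for each state $s$. Its random path $s_1s_2\dots$ generates the word $w=\ell(s_1)\ell(s_2)\dots$. We call $\mathbb A$ *almost-surely accepting* if this word is accepted with probability $1$.

In [CHO19] the letters are on the edges of the chain. Taking the edges of positive probability as states gives a chain of our form, of polynomial size, with the same distribution on words.

**Probabilistic questions.** Given $\mathbb A$ and $\mathcal M$, the *expected question* is to compute $\mathbb E[\mathcal L_{\mathbb A}(w)]$. The *distribution question* is to compute $\mathbb P(\mathcal L_{\mathbb A}(w)\le\lambda)$ for a given rational $\lambda$. The other three questions are to approximate either quantity within a given $\epsilon$, and to decide whether the second equals $1$. Exact answers to the first two settle all five.

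**Encoding.** Probabilities are rational. All numbers are written in binary, except that the bound $B$ is fixed or written in unary (see Remark 6.2).

## 4. Basic results on probabilistic questions

### 4.1 Facts about Markov chains

Paths and strongly connected components (SCCs) refer to the edges of positive probability. An SCC is *bottom* if no edge leaves it.

**Fact 4.1** ([BK08, Chapter 10], [Nor97, Theorem 1.10.2]). *Almost surely, the random path of a finite Markov chain enters a bottom SCC $D$, and*

1. *it traverses every finite path of $D$ infinitely often;*
2. *it visits each $x\in D$ with limit frequency $\pi_D(x)>0$, where $\pi_D$ is the stationary distribution of $D$.*

*The bottom SCCs, the probabilities $p_D$ of entering them, and the distributions $\pi_D$ are computable in polynomial time.*

### 4.2 Reduction to the Sum value function

**Lemma 4.2.** *For $g\in\mathsf{FinVal}$, an $(f;g)$-automaton can be turned in polynomial time into an $(f;\mathrm{Sum})$-automaton with the same accepted words and the same values.*

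*Proof.* For $\mathrm{Sum}^+$, replace the weights by their absolute values.

For Min, Max and $\mathrm{Sum}^B$, let each slave store in its state the value of $g$ on the weights seen so far. For $\mathrm{Sum}^B$ it also stores whether a bound has been crossed. Before the first transition it stores a special symbol, which counts as $0$. Every other stored value is one of its weights or an integer in $[-B,B]$, so there are polynomially many states. Give each transition the change in the stored value as its weight. These weights telescope to the original returned value. ∎

From now on we fix $\mathcal M$ and an almost-surely accepting $(f;\mathrm{Sum})$-automaton $\mathbb A$.

### 4.3 The master chain and the slave chain

We take the product of $\mathcal M$ with one automaton at a time. Assume that the master and the slaves have disjoint sets of states, and write $\delta$ for all their transition functions.

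A *pair* $(q,s)$ represents an automaton in state $q$ that is about to read $\ell(s)$. It is *terminal* if $q$ is an accepting state of a slave. Otherwise, provided that $q$ has a transition on $\ell(s)$, the pair moves to $(\delta(q,\ell(s)),s')$ with probability $P(s,s')$. We record the label of this transition as follows.

- For a slave pair $y=(q,s)$, let $c(y)$ be the weight of the transition. The *weight of a path* is the sum of $c$ along its non-terminal pairs.
- For a master pair $x=(q,s)$, let $\iota(x)=(r,s)$, where $r$ is the initial state of the invoked slave. We call $x$ *silent* if $\iota(x)$ is terminal.

The *master chain* starts in $(q_0,s_1)$, where $q_0$ is the initial state of the master, and consists of the pairs reachable with positive probability. The *slave chain* consists of the pairs reachable from the pairs $\iota(x)$ with $x$ in the master chain. Both have polynomial size.

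**Lemma 4.3.** *In both chains every non-terminal pair has its transition. Every pair of the slave chain has a path to a terminal pair. Every bottom SCC of the master chain contains a non-silent pair.*

*Proof.* Each pair is reached, by the master or by an invoked slave, along a finite path of $\mathcal M$ of positive probability. If one of the claims failed at this pair, almost all continuations of that path would generate rejected words. ∎

Let $x_1x_2\dots$ be the path of the master chain induced by $s_1s_2\dots$. Let $T_i$ be the number of letters read by the slave invoked at position $i$, and let $X_i$ be its value. At silent positions put $T_i=X_i=0$.

The pair $x_i$ is determined by $s_1,\dots,s_i$. Conditioned on $s_1,\dots,s_i$, the Markov property shows that $T_i$ and $X_i$ are the length and the weight of a random path of the slave chain from $\iota(x_i)$ to a terminal pair. Write $h(y)$ for the expected weight of such a path from $y$, and put $e(x)=h(\iota(x))$. Then $e(x)=0$ for silent $x$, and
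$$\mathbb E[X_i\mid s_1,\dots,s_i]=e(x_i).\tag{1}$$

**Lemma 4.4.** *There is a constant $M$ with $\mathbb E[T_i^4]\le M$ for all $i$. The values $e(x)$ are finite and computable in polynomial time.*

*Proof.* Let $d$ be the number of pairs in the slave chain, and let $p$ be the least positive entry of $P$. By Lemma 4.3, from any pair the slave chain terminates within $d$ steps with probability at least $p^d$. So it survives $kd$ steps with probability at most $(1-p^d)^k$. This geometric tail gives the bound $M$ and the finiteness of $h$.

On terminal pairs $h=0$. On the other pairs $h=c+Rh$, where $R$ is the transition matrix of the slave chain restricted to them. The same tail bound gives $R^k\to0$, so $I-R$ is invertible. Gaussian elimination computes $h=(I-R)^{-1}c$ in polynomial time. ∎

## 5. Results on limit value functions

We show that the value of almost every word is determined by the bottom SCC $D$ that the master chain enters. Let $D^+$ be the set of non-silent pairs of $D$. It is non-empty by Lemma 4.3.

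### 5.1 The LimInf and LimSup value functions

*The key ideas.* As observed in [CHO19], every value that can be returned inside $D$ is returned infinitely often. Let $V_D$ be the set of weights of paths in the slave chain that lead from some $\iota(x)$ with $x\in D^+$ to a terminal pair. This set is non-empty by Lemma 4.3.

**Lemma 5.1.** *On almost all paths that enter $D$, the returned values have limit inferior $\inf V_D$ and limit superior $\sup V_D$. Both are computable in polynomial time.*

*Proof.* Every non-silent slave invoked after $D$ is entered returns an element of $V_D$.

Conversely, take a path of weight $v$ from $\iota(x)$ to a terminal pair, with $x\in D^+$. Its sequence of $\mathcal M$-states also defines a path of the master chain from $x$, which stays in $D$. By Fact 4.1(1), this path is traversed infinitely often. Each time, the slave invoked at its start returns $v$. This proves the first claim.

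Every slave pair has a path to a terminal pair. Hence $\inf V_D=-\infty$ if a cycle of negative weight is reachable from some $\iota(x)$ with $x\in D^+$, and otherwise $\inf V_D$ is a shortest-path distance. The Bellman–Ford algorithm handles both cases. For $\sup V_D$, negate the weights. ∎

### 5.2 The LimAvg value function

*The key ideas.* We compare $X_i$ with $e(x_i)$ along the same random path. By (1), the difference has mean zero given the past, and the past includes the results of all slaves that have already terminated. Only the slaves that are still running contribute to the covariances.

**Lemma 5.2.** *Almost surely, $\frac1n\sum_{i=1}^n\big(X_i-e(x_i)\big)\to0$.*

*Proof.* Put $Y_i=X_i-e(x_i)$ and $S_n=Y_1+\dots+Y_n$. Let $C=\max|c|+\max|e|$. At silent positions $Y_i=0$, and at the others $T_i\ge1$. Hence $|Y_i|\le CT_i$ and $\mathbb E[Y_i^2]\le C^2M$.

**The variance.** Let $k\ge1$. The variable $Y_i\mathbf 1_{\{T_i\le k\}}$ is bounded and is determined by $s_1,\dots,s_{i+k}$. Given these states, $Y_{i+k}$ has mean zero by (1). Thus $\mathbb E[Y_iY_{i+k}\mathbf 1_{\{T_i\le k\}}]=0$. Using $\mathbf 1_{\{T_i>k\}}\le T_i^2/k^2$ and $a^3b\le a^4+b^4$, we obtain
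$$\big|\mathbb E[Y_iY_{i+k}]\big|=\big|\mathbb E[Y_iY_{i+k}\mathbf 1_{\{T_i>k\}}]\big|\le\frac{C^2}{k^2}\,\mathbb E[T_i^3T_{i+k}]\le\frac{2C^2M}{k^2}.$$
Expanding the square gives
$$\mathbb E[S_n^2]\le nC^2M\Big(1+4\sum_{k\ge1}k^{-2}\Big)=O(n).$$

**Convergence.** For $j\ge1$ let
$$U_j=|S_{j^2}|+\sum_{i=j^2+1}^{j^2+2j}|Y_i|.$$
The triangle inequality in $L^2$ gives $\|U_j\|_2=O(j)$. Therefore $\sum_j(U_j/j^2)^2$ has finite expectation, and so $U_j/j^2\to0$ almost surely. Finally, $|S_n|/n\le U_j/j^2$ whenever $j^2\le n<(j+1)^2$. ∎

**Lemma 5.3.** *On almost all paths that enter $D$, the averages of the returned values converge to*
$$a_D=\frac{\sum_{x\in D^+}\pi_D(x)\,e(x)}{\sum_{x\in D^+}\pi_D(x)}.$$
*This number is computable in polynomial time.*

*Proof.* Let $K_n$ be the number of non-silent positions among the first $n$. The average of the first $K_n$ returned values is
$$\frac{\frac1n\sum_{i\le n}X_i}{K_n/n}.$$
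By Lemma 5.2, the numerator differs by $o(1)$ from $\frac1n\sum_{i\le n}e(x_i)$. By Fact 4.1(2), the numerator and the denominator therefore converge to those of $a_D$, and the latter is positive. As $K_n$ runs through all positive integers, the whole sequence of averages converges to $a_D$. Fact 4.1 and Lemma 4.4 give the time bound. ∎

### 5.3 The expected and the distribution questions

**Theorem 5.4.** *Let $f\in\{\mathrm{LimInf},\mathrm{LimSup},\mathrm{LimAvg}\}$ and $g\in\mathsf{FinVal}$. Given a Markov chain and a deterministic almost-surely accepting $(f;g)$-automaton $\mathbb A$, each of the five probabilistic questions can be answered in polynomial time.*

*Proof.* By Lemma 4.2 we may assume that $g=\mathrm{Sum}$. For each bottom SCC $D$ of the master chain, let $v_D$ be $\inf V_D$, $\sup V_D$ or $a_D$, according to $f$. By Lemmas 5.1 and 5.3, we have $\mathcal L_{\mathbb A}(w)=v_D$ on almost all paths that enter $D$. Hence
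$$\mathbb E[\mathcal L_{\mathbb A}(w)]=\sum_D p_D\,v_D,\qquad \mathbb P(\mathcal L_{\mathbb A}(w)\le\lambda)=\sum_{D:\ v_D\le\lambda}p_D.$$
The first sum is well defined: every $p_D$ is positive, $-\infty$ can occur only for LimInf, and $+\infty$ only for LimSup. All the values $p_D$ and $v_D$ are computable in polynomial time. ∎

**Example 5.5.** Take Example 1.1 with independent, equally likely letters. There is one bottom SCC $D$. At a request the expected value of the slave satisfies $e=1+e/2$, so $e=2$. Also $V_D=\{1,2,\dots\}$. Thus LimAvg, LimInf and LimSup almost surely take the values $2$, $1$ and $\infty$, respectively.

## 6. Discussion

**Remark 6.1 (Ergodic theory).** If the master chain is started in $\pi_D$, then $X_i$ is a fixed integrable function of the shifted path $x_ix_{i+1}\dots$. The convergence in Lemma 5.3 can therefore also be derived from Birkhoff's ergodic theorem [Bir31]. Lemma 5.2 makes that theorem unnecessary, and it needs neither stationarity nor strong connectivity.

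**Remark 6.2 (The bound $B$).** Theorem 5.4 cannot be extended to $B$ given in binary, if answers are written as fractions. With $\mathrm{Sum}^B$ in Example 5.5, the expected limit average is $\sum_{k=1}^B2^{1-k}=2-2^{1-B}$, as also computed in [CHO19]. Its numerator has $B$ bits.

## 7. Conclusions

For limit value functions, the probabilistic analysis of an NWA never has to track two slaves in one state space. A chain for the master and a chain for a single slave determine the whole distribution of the value. The dependence between overlapping slaves is handled by one inequality, whose only quantitative input is a bound on the fourth moment of their running times.
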